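\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainTh}{Theorem}
\renewcommand{\theMainTh}{\Alph{MainTh}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\df}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\HF}{HF}
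\DeclareMathOperator{\QFH}{QFH}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\real}{Re}

\begin{document}
\title{Lagrangian matching conditions and Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz's Lagrangian correspondences between symmetric products assign a quilted Floer homology group to a 3-manifold with a circle-valued Morse function with connected fibres. We prove that, for every monotone $\mathrm{Spin}^c$-structure, this group is the Heegaard Floer homology $\HF^-$ of the 3-manifold. It is therefore a topological invariant, and a version of monopole Floer homology. The proof is symplectic. Its last step is the symplectic Gysin sequence, applied to a connected sum with $S^3$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Broken fibrations over the circle}
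We fix three pieces of data:
\begin{itemize}
\item a closed, connected, oriented 3-manifold $Y$;
\item a \emph{broken fibration} $f\colon Y\to S^1$, by which we mean a Morse function with connected fibres, no local extrema and distinct critical values;
\item a $\mathrm{Spin}^c$-structure $\s$. We write $\langle c_1(\s),[\Sigma]\rangle=2c$, where $\Sigma$ is a regular fibre.
\end{itemize}
To a regular fibre $\Sigma$ of genus $g$ one attaches the K\"ahler manifold
\[ M=\sym^n(\Sigma),\qquad n=g-1+c. \]
Its first Chern class is $c\eta-\theta$, where $\eta$ is dual to the divisor of $n$-tuples containing a given point and $\theta$ is pulled back from the Jacobian. At a critical value of $f$, a circle $\gamma\subset\Sigma$ is compressed, giving a surface $\Sigma_\gamma$. Perutz \cite{P1} found a symplectic counterpart of this surgery. It is a hypersurface $V\subset M$ with a circle-bundle
\[ \rho\colon V\to N=\sym^{n-1}(\Sigma_\gamma) \]
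whose graph $\wh V$ is Lagrangian in $M_-\times N$. One circuit of $S^1$ produces a cycle of such correspondences. Its Floer homology is the \emph{quilted Floer homology} $\QFH(Y,f,\s)$ \cite{Gysin,Lek}. If $f$ has no critical points, this is the fixed-point Floer homology considered by Salamon \cite{Sal}.

These groups form the 3-dimensional part of the symplectic model for Seiberg--Witten theory proposed in \cite{P1,P2,Gysin}. The basic questions about them are whether they depend on $f$, and whether they are the groups they were designed to model. We answer both in the monotone range.

\subsection{Statement of results}
\begin{hyp}[{\sc mon}] $c>0$. \end{hyp}
Every non-torsion $\mathrm{Spin}^c$-structure satisfies {\sc mon} for some $f$. Under this hypothesis the symplectic forms can be chosen so that area is proportional to Maslov index on the relevant component of the path space. Then $\QFH$ is defined with coefficients in any module over
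\[ R=\F[H_2(Y;\Z)],\qquad \F=\Z/2. \]
We write $T^h\in R$ for the element corresponding to $h$. By $\HF^-$ we mean the uncompleted group of Ozsv\'ath--Szab\'o \cite{OS04}, a module over $R[U]$.

\begin{MainTh}\label{main}
Assume {\sc mon}. For every $R$-module $A$ there is an isomorphism
\[ \QFH(Y,f,\s;A)\cong \HF^-(Y,\s;A), \]
respecting relative gradings. If $c\geq2$, it takes quantum cap product by $\eta$ to $U$. If $c=1$, it takes $\eta+\nu$ to $U$, where $\nu$ is $0$ or $T^{[\Sigma]}$.
\end{MainTh}

The proof passes through a statement about real-valued Morse functions. Take one with $m$ minima and $m$ maxima, joined in pairs by disjoint ascending arcs. Its critical points may come in any order, and its level sets may be disconnected. In Section \ref{floer} we use Perutz's correspondences to attach to it a complex over $R[U_1,\dots,U_m]$.

\begin{MainTh}\label{acyclic}
Let $\s$ be any $\mathrm{Spin}^c$-structure. Suppose that each component $F$ of each regular level is crossed by more than $-\frac12\langle c_1(\s),[F]\rangle$ of the arcs. Then the homology of this complex with coefficients in $A$ is $\HF^-(Y,\s;A)$, each $U_i$ acting as $U$.
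\end{MainTh}

\begin{rks}
(i) Symplectic forms with arbitrary flux, for which $\QFH$ needs Novikov coefficients, are treated in Proposition \ref{novikov}.

(ii) The groups $\QFH$ are also defined in a range of negative $c$, which our method does not reach. We do not prove that the isomorphisms are natural, and we make no claim about the 4-manifold invariants of \cite{P1}.
\end{rks}

\subsection{Examples and corollaries}
\begin{cor}
Up to isomorphism, $\QFH(Y,f,\s;A)$ is the same for all $f$ satisfying {\sc mon}, whether or not they are homotopic.
\end{cor}

Kutluhan--Lee--Taubes \cite{KLT} identify $\HF^-(Y,\s)$ with the monopole Floer homology $\wh{\mathrm{HM}}_*(Y,\s,c_b)$ for a balanced perturbation. This gives the predicted link with gauge theory.
\begin{cor}
Under {\sc mon}, $\QFH(Y,f,\s;\F)\cong\wh{\mathrm{HM}}_*(Y,\s,c_b;\F)$.
\end{cor}

For non-torsion $\s$, the group $\HF^+(Y,\s;\F)$ is isomorphic to the $U$-power torsion in $\HF^-(Y,\s;\F)$. When $c\geq2$ it is therefore the generalised kernel of $\eta$ on $\QFH$.

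\begin{ex}
Let $Y=S^1\times\Sigma$, with $c_1(\s)$ dual to $2c[S^1]$ and $c\geq 2$. Theorem \ref{main} identifies $\HF^-(Y,\s)$ with the quantum homology of $\sym^{g-1+c}(\Sigma)$, and $U$ with quantum multiplication by $\eta$. For $g=0$, both sides are $\F[U]/(U^c-1)$. If instead $g=0$ and $c=1$, then $M$ is a point and $\eta=0$, while $U$ is invertible. So the term $\nu$ is needed.
\end{ex}

\subsection{Remarks on the proof}
The Floer homology of a network of correspondences involves only the directed graph which records how they are joined. No height function enters. We cut $Y$ along a fibre and rejoin it by a zigzag of three sheets, the middle one running backwards. The graph then has no directed cycle, so Theorem \ref{acyclic} applies, provided that we pass enough arcs through the backward sheet.

On the other hand, interchanging some critical points turns the zigzag into a connected sum with a Heegaard diagram for $S^3$. The Gysin sequence then identifies the complex with
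\[ \cone\big(\eta-U\colon C[U]\to C[U]\big), \]
where $C$ computes $\QFH$. This cone is quasi-isomorphic to $C$.

The closest earlier result is due to Lekili \cite{Lek}. He identifies $\QFH$ with Heegaard Floer homology when $2c$ is the Euler characteristic of a fibre of least genus $g_{\min}$, and $g_{\max}<2g_{\min}$. These cases have $c\leq 0$. Our zigzag is modelled on his Heegaard diagram. Lekili and Perutz announced relations among the correspondences for connected level sets, and the identification of their composites with Heegaard tori; see \cite[Section 6]{Aur} and \cite[Section 4]{Lek}. To our knowledge the details have not appeared, and we prove what we need. The use of $V$ to realise handleslides comes from \cite{Slides}.

Section \ref{alg} adapts Perutz's Gysin sequence \cite{Gysin}; the quilt and the angular chain used there are his. Our normal forms are related to those of \cite{SS,TMZ}. The main analytic input is the strip-shrinking theorem of Wehrheim--Woodward \cite{WW}.

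\subsection{Navigation}
Section \ref{hilb} reviews Hilbert schemes and gives a model for $\wh V$ which is local on the surface. Section \ref{floer} sets up the Floer complexes. Theorem \ref{acyclic} is proved in Section \ref{geom}, and Theorem \ref{main}, for $c\geq2$, in Section \ref{alg}. Section \ref{refine} treats $c=1$ and Novikov coefficients.

\section{Hilbert schemes and vanishing cycles}\label{hilb}
\subsection{Review: plumbings}
Take a compact, connected nodal curve with finitely many marked smooth points. Call the nodes and marked points \emph{special}. Choose disjoint coordinate discs about the marked points and on the two branches at each node. The \emph{plumbing} is the family of curves over a small polydisc in which the neighbourhood of each node $x$ is replaced by
\[ \{(\zeta,\zeta'):|\zeta|,|\zeta'|<1,\ \zeta\zeta'=\eps_x\}. \]
We shrink the polydisc whenever convenient.

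Let $\HH$ be the relative Hilbert scheme of $n$ points. For a node $x$, let $Z_x\subset\HH$ be the critical locus of $\eps_x$. For a marked point $x$, let $Z_x$ be the smooth divisor of subschemes containing $x$. We use the following facts; see \cite{DS} and \cite[Section 3]{P1}.
\begin{itemize}
\item $\HH$ is a complex manifold, and its fibre over a smooth curve is the symmetric product.
\item For a node $x$, the locus $Z_x$ is smooth. Its normal bundle is a sum of line bundles $L\oplus L^{-1}$, on which the Hessian of $\eps_x$ is the duality pairing.
\item Normalise at $x$, and let $x',x''$ be its preimages. Multiplying an ideal by $\mathcal O(-x'-x'')$ and pushing it forward identifies the Hilbert scheme of $n-1$ points in the normalised family with $Z_x$. With a single node, $c_1(L)=\pm(\eta_{x'}-\eta_{x''})$, where $\eta_y$ is dual to the divisor of tuples containing $y$.
\end{itemize}
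The references treat one node. The general case follows because, near a subscheme with several disjoint parts, $\HH$ is a product with one factor for each part.

A \emph{level} is the Riemann surface $F$ obtained by smoothing some nodes, with a small parameter $\eps>0$, and normalising the others. Suppose that each component of the full normalisation is assigned a positive integer. By addition, each component $F'$ of a level acquires an integer $c(F')$. For the appropriate $n$, all the manifolds
\[ M(F)=\prod_{F'\subset F}\sym^{g(F')-1+c(F')}(F') \]
are submanifolds of $\HH$.

\begin{lem}\label{kahler}
For each large integer $r$ there is a K\"ahler form on $\HH$ whose restriction to every $M(F)$ is a sum of forms on the factors. The form on the factor belonging to $F'$ depends only on $F'$, and represents $c(F')\eta+\theta/r$.
\end{lem}
\begin{proof}
Use constant sections of the plumbing to define a line bundle $\mathcal B$ whose degrees are the given integers. Let $\mathcal A$ be the relative dualising sheaf tensored with $\mathcal B^{r+1}$. Give its spaces of fibrewise sections the $L^2$ metric over a fixed open set which meets every component and avoids the necks.

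Let $\mathcal S\to\HH$ be the bundle of sections vanishing on the subscheme. For large $r$, it embeds $\HH$ in a Grassmann bundle. Hence the Chern form of $\det\mathcal S^*$ becomes K\"ahler after adding a form from the base. Divide by $r$.

Over $M(F)$, the bundle $\mathcal S$ is the \emph{orthogonal} sum of the spaces
\[ H^0\big(F',K_{F'}\otimes\mathcal B^{r+1}(-D_{F'})\big). \]
This gives the splitting. The tautological bundle on $\sym^k(F')$ of a line bundle of degree $d$ has first Chern class $\theta+(d-k-g(F')+1)\eta$ \cite[VIII.2]{ACGH}. In our case this is $\theta+r\,c(F')\eta$.
\end{proof}

\subsection{Local tubular neighbourhoods}
Let $H_j$ be the relative Hilbert scheme of $j$ points in the coordinate neighbourhood of a special point, and $Z_j\subset H_j$ its special locus. Write $\varrho$ for $|\zeta|$ or $\max(|\zeta|,|\zeta'|)$. The family of curves is trivial where $\varrho>1/2$.

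\begin{lem}\label{local}
There are tubular neighbourhoods of the $Z_j$, and Hermitian metrics and unitary connections on their normal bundles, with the following properties.
\begin{enumerate}
\item[(i)] The derivative of the tubular embedding is complex-linear along $Z_j$.
\item[(ii)] At a node, the metric and connection are induced from $L$, and $\eps$ is the pairing $L\oplus L^{-1}\to\C$.
\item[(iii)] For $j=1$, the data are the flat ones on $\C$ or $\C^2$.
\item[(iv)] Suppose $D\in Z_j$ is a disjoint union $D'\amalg D''$ with $D''\subset\{\varrho>3/4\}$. In the resulting product decomposition near $D$, the data are pulled back from those at $D'$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider vector fields $\xi$ near $Z_j$ which vanish on $Z_j$, and whose linearisation is a complex-linear projection with kernel $TZ_j$. At a node, require also that $\xi\cdot\eps=2\eps$. Such a field is the Euler field of a unique germ of tubular neighbourhood \cite[Section 2]{BLM}. This satisfies (i). It makes $\eps$ homogeneous of degree two, hence equal to its quadratic part.

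The conditions on $\xi$ are convex, and are locally solvable by the holomorphic Morse--Bott lemma. Choose $1/2<b_1<b_2<\dots<3/4$, and let $\xi_1$ be radial. Suppose that $\xi_1,\dots,\xi_{j-1}$ satisfy (iv) with $b_{j-1}$ in place of $3/4$. Then (iv) prescribes $\xi_j$ consistently near those points of $Z_j$ whose support meets $\{\varrho>b_{j-1}\}$. Patch this field with any other one, retaining it near the subschemes which meet $\{\varrho\geq b_j\}$. This completes the induction. The same induction supplies the metrics and then the connections.
\end{proof}

Fix these data once and for all. By (iv), they extend to each $Z_x\subset\HH$. They also extend to bundles of symmetric products over an interval, if the complex structure is constant on the discs about the marked points. Write $p_x$ for the tubular projection. Property (iv) says that, locally, \emph{the structures attached to different special points live in different factors of a product}. We refer to this as \emph{locality}.

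For a node $x$, use the metric to identify $L^{-1}$ with $\bar L$, and put
\[ \Theta_x=\{(u,\bar u)\}\subset L\oplus L^{-1}. \]
Let $F$ be a level in which $x$ is smoothed to a neck with core $\gamma$, and let $F_\gamma$ be the level in which $x$ is normalised instead. For small $\eps$ we obtain a circle-bundle
\begin{equation}\label{V}
 \rho=p_x\colon\ V_\gamma=\Theta_x\cap M(F)\cap p_x^{-1}M(F_\gamma)\ \longrightarrow\ M(F_\gamma).
\end{equation}

\subsection{Standard forms}
Let $\lambda_x=\frac12\imag\langle w,\nabla w\rangle$ be the connection 1-form on the normal bundle of $Z_x$, with the sign which makes $d\lambda_x$ positive on the fibres. A closed 2-form $\Omega$ is \emph{standard at $x$} if
\[ \Omega=p_x^*(\Omega|_{Z_x})+d\lambda_x\quad\text{near }Z_x. \]

\begin{lem}\label{standard}
A closed form taming the complex structure of $\HH$ can be made standard at all special points by adding an exact form. It remains taming, and retains the splitting property of Lemma \ref{kahler}. The same holds for fibrewise taming forms over an interval, without changing the end fibres if these are already standard.
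\end{lem}
\begin{proof}
By Lemma \ref{local}(i), the form $\Omega_0=p_x^*(\Omega|_{Z_x})+d\lambda_x$ is taming near $Z_x$. Let $K$ be the radial homotopy operator, and put $\beta=\lambda_x-K\Omega$. Then $d\beta=\Omega_0-\Omega$ and $\beta=O(|w|)$. For any $\delta>0$ there is a cutoff $\chi(|w|)$, equal to $1$ near $Z_x$, with arbitrarily small support and $|d\chi|\leq\delta/|w|$. For small $\delta$,
\[ \Omega+d(\chi\beta)=(1-\chi)\Omega+\chi\Omega_0+d\chi\wedge\beta \]
is taming and standard at $x$.

Let $y$ be another special point. By locality, $K$ commutes with $p_y^*$ and kills $d\lambda_y$, while $\chi$ and $\lambda_x$ are pulled back by $p_y$. So the operation preserves standardness at $y$. On $M(F)$ it changes at most the summand belonging to the component containing $x$, and the change depends only on that summand. Apply it at each special point in turn. For the last assertion, note that $\beta$ vanishes near $Z_x$ on a fibre which is already standard.
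\end{proof}

Since $\lambda_x$ vanishes on $\Theta_x$, a standard form makes the graph $\wh V_\gamma$ of (\ref{V}) Lagrangian once $\eps$ is small. We always take $\eps$ this small.

\begin{lem}\label{same}
The correspondence $\wh V_\gamma$ is joined to Perutz's by a smooth family of Lagrangian correspondences, for a family of taming forms.
\end{lem}
\begin{proof}
Let $\Omega$ be any closed taming form on the Hilbert scheme of a one-node plumbing, and $X$ the Hamiltonian field of $\imag\eps_x$. With the appropriate sign,
\[ X\cdot\real\eps_x=-\Omega(X,JX). \]
So $\real\eps_x$ is a strict Lyapunov function, and $Z_x$ is a normally hyperbolic manifold of zeros. Its stable manifold, and the limit map to $Z_x$, depend smoothly on $\Omega$. Intersecting with a fibre gives the vanishing cycle. For K\"ahler $\Omega$, this is the definition in \cite{P1}.

For standard $\Omega$, the submanifold $\Theta_x$ is coisotropic, and its leaves are the fibres of $p_x$. It lies in $\{\imag\eps_x=0\}$, so $X$ is tangent to those leaves. Hence $\Theta_x$ is the stable manifold and $p_x$ the limit map. Now interpolate linearly between the two forms.
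\end{proof}

\section{Floer homology for decomposed three-manifolds}\label{floer}
\subsection{Decompositions}
\begin{defn}
A \emph{decomposition} $G$ of $Y$ presents it as a union of pieces indexed by a finite directed graph. An edge $e$ contributes $\Sigma_e\times[0,1]$, where $\Sigma_e$ is a closed, connected, oriented surface with finitely many marked points. A vertex $v$ contributes a cobordism $Y_v$ from its incoming to its outgoing surfaces, of one of two kinds.
\begin{itemize}
\item An \emph{elementary} vertex compresses a circle $\gamma_v$ which avoids the marked points. The circle lies in the only outgoing surface (index 1) or the only incoming surface (index 2).
\item A \emph{terminal} vertex is a handlebody bounding one surface. It is specified by a system $\boldsymbol\alpha$ of disjoint circles, whose complementary regions are planar and contain one marked point each. A ball is the case with no circles.
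\end{itemize}
The marked points must join up into arcs $z_1,\dots,z_m$ $(m\geq0)$ between terminal vertices.
\end{defn}

Put
\[ c_e=\tfrac12\langle c_1(\s),[\Sigma_e]\rangle+\#\{\text{marked points on }\Sigma_e\},\qquad n_e=g(\Sigma_e)-1+c_e. \]
All our decompositions will satisfy the following.
\begin{hyp}[{\sc pos}] $c_e\geq1$ for every edge. \end{hyp}

The broken fibration $f$ gives a cyclic decomposition $G_f$ with $m=0$, for which {\sc pos} is {\sc mon}. (If $f$ has no critical points, we insert a product vertex carrying the diagonal correspondence. Such vertices can be added or removed by Lemma \ref{compose} below.) Theorem \ref{acyclic} concerns decompositions with no directed cycle whose terminal vertices are balls.

\emph{Complex data} for $G$ consist of a path of complex structures on each $\Sigma_e$, constant on coordinate discs about the marked points, and an identification of the surfaces at each elementary vertex with the two levels of a one-node plumbing. Each edge then carries a bundle $E_e\to[0,1]$ with fibre $\sym^{n_e}(\Sigma_e)$. Each vertex carries a submanifold $L_v$ of the product of the adjacent end fibres. This is $\wh V_{\gamma_v}$ at an elementary vertex, and the product torus $\T_{\boldsymbol\alpha}$ at a terminal one.

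Let $\PP$ be the space of collections of sections of the $E_e$ whose endpoints lie in the $L_v$. A point of $\PP$ traces out a 1-chain $\Gamma$ in $Y$ from the index 1 to the index 2 critical points. Indeed, the radial path in $\Theta_x$ deforms a divisor $D\in V_\gamma$ into $\rho(D)$ plus the node. At a terminal vertex we use the radii of the compressing discs.

The ascending vector field defines a $\mathrm{Spin}^c$-structure away from the critical points. Twisted by $\Gamma-\sum z_i$, it extends over $Y$. For a Heegaard diagram this is the rule of \cite{OS04,OS08}. Let $\PP_\s$ be the part of $\PP$ which gives $\s$. A loop in $\PP_\s$ sweeps out a class in $H_2(Y)$.

The space $\PP_\s$ is non-empty and connected. To see this, note that $\pi_1(E_e)=H_1(\Sigma_e)$, because $n_e\geq g(\Sigma_e)$. The image of $\pi_1(L_v)$ is the kernel of the surjection $H_1(\partial Y_v)\to H_1(Y_v)$. By Mayer--Vietoris, $\pi_0\PP$ is a torsor for the group of classes in $H_1(Y)$ which have zero intersection with every $\Sigma_e$. So is the set of $\mathrm{Spin}^c$-structures with the given $c_e$, and our rule is equivariant.

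\subsection{Monotonicity}
A \emph{form on $G$} is a collection of closed 2-forms on the $E_e$ which are fibrewise taming, are standard at the marked points, and make every $L_v$ Lagrangian. Write
\[ \df=\area-\tfrac12\mu, \]
where $\mu$ is the Maslov index. The form is \emph{locally monotone} if $\df$ vanishes on discs with boundary on any $L_v$, and \emph{monotone} if it vanishes on loops in $\PP_\s$. For fixed complex data, these are convex conditions.

\begin{lem}\label{monotone}
(i) If the terminal vertices are balls, locally monotone forms exist.

(ii) A locally monotone form can be made monotone without changing it on the end fibres. This can be done in families, leaving monotone members unchanged.
\end{lem}
\begin{proof}
(i) At each elementary vertex use Lemmas \ref{kahler} and \ref{standard}, with a common $r$. The class $c_e\eta+\theta/r$ is K\"ahler for every complex structure. So the forms at the two ends of an edge are joined by taming forms in that class, which are the restrictions of a closed form on $E_e$. Make this standard.

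We check that $\wh V\subset M_-\times N$ is monotone. On $M_-\times N$, the class $\df$ is a multiple of $\theta_N-\theta_M$, which vanishes on spheres. If $\gamma$ is non-separating, the fibre of $\rho$ represents $[\gamma]$, which has infinite order. Thus $\pi_1(\wh V)$ injects into $\pi_1(M\times N)$, and every disc class is spherical.

If $\gamma$ separates, $M$ and $N$ have the same fundamental group, and their maps to the corresponding torus are homotopic on $\wh V$. Hence $\theta_N-\theta_M$ has a lift to $H^2(M\times N,\wh V;\R)$ which vanishes on discs. Unless $N$ is a point, the Euler class of $\rho$ is non-zero. Then $H^1(N;\R)\to H^1(\wh V;\R)$ is onto, so the lift is unique. If $N$ is a point, $V$ cuts $M=\C P^1$ into two discs. Each has area $1$, since $\mathcal A$ has degree $r$ on each component of the nodal curve.

(ii) Evaluation at the midpoints gives maps $\mathrm{ev}_e\colon\pi_1\PP_\s\to H_1(\Sigma_e)$. A loop killed by all of them splits into discs on the $L_v$, and so is killed by $\df$. Hence
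\[ \df=\sum_e a_e\circ\mathrm{ev}_e,\qquad a_e\in H^1(E_e;\R), \]
and the $a_e$ can be chosen to depend linearly on $\df$. Cancel $\df$ by adding terms $\pm\chi(t)\,dt\wedge a_e$, where $\chi$ is a bump function of integral $1$. Then apply Lemma \ref{standard} again.
\end{proof}

We call these added terms \emph{flux}. If $\df$ vanishes on the common kernel of the $\mathrm{ev}_e$ for some set of edges, then flux is needed only on those edges.

\subsection{The complex}
Fix a monotone form. As in \cite[Section 3]{Gysin}, put
\[ \MM=\prod_e(E_{e,0})_-\times E_{e,1},\qquad \LL=\prod_vL_v, \]
and let $\Delta\subset\MM$ be the product of the graphs of parallel transport. We regard $\PP$ as the space of paths from $\LL$ to $\Delta$.

Each marked point gives a divisor in $E_e$. Since the form is standard, these divisors meet orthogonally and are preserved by parallel transport. By locality, $\wh V_\gamma$ is the diagonal on the part of a tuple which lies near a marked point. So the divisors belonging to an arc $z_i$ match at each elementary vertex, together with their co-orientations. They miss the tori at the two ends of the arc.

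There are two consequences. First, no point of $\LL\cap\Delta$ lies on a divisor, as one sees by following the arc to its end. Second, a strip $u$ between two such points has a total intersection number $n_i(u)$ with the divisors of $z_i$, and this is a homotopy invariant.

Make $\LL$ and $\Delta$ transverse by a Hamiltonian supported away from the divisors. Let $C(G)$ be the free $R[U_1,\dots,U_m]$-module on the intersection points in $\PP_\s$. Join each of them to a basepoint of $\PP_\s$, so that a strip has a class $h(u)\in H_2(Y)$. The differential counts rigid Floer trajectories with weight
\[ T^{h(u)}\prod_iU_i^{n_i(u)}. \]
We direct trajectories so as to agree with \cite{OS04} for Heegaard diagrams.

We shall also count continuation solutions, homotopies and quilts, with the same weights and the following conventions. All almost complex structures are tame and make the divisors complex. Compatible ones exist by orthogonality, and the Cayley transform about one of them identifies the allowed structures with a convex set. On a domain which folds to a strip, we use structures on the product manifold. Elsewhere we use split structures, and obtain transversality from small Hamiltonian terms supported away from the divisors.

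Monotonicity bounds the energy in terms of the index. The Lagrangians are orientable, so a bubble carries index at least $2$. Hence no bubbling occurs in index $\leq1$.

\begin{lem}
For generic data, every rigid solution has $n_i\geq0$.
\end{lem}
\begin{proof}
Each patch is asymptotic to points off the divisors, so it meets the region where the equation may be perturbed. The usual argument (\cite{FHS}, \cite[Lemma 2.5]{Sei}) therefore makes evaluation along boundaries and seams transverse to the loci where the Lagrangians meet the divisors. These loci have codimension two, so rigid solutions avoid them. All intersections are then interior, hence positive.
\end{proof}

The usual identities between these counts hold over $R[U_i^{\pm1}]$, because the weights are homotopy invariants. By the lemma they hold over $R[U_i]$.

The map $\partial^2$ is multiplication by a weighted count of Maslov index $2$ discs \cite{Oh}. We shall know that it vanishes at the two ends of our argument, and need not compute it in between. We write $C\simeq C'$ if there are $R[U_i]$-linear maps in both directions which commute with $\partial$ and are mutually inverse up to homotopy. This is an equivalence relation whatever $\partial^2$ may be. All our equivalences preserve relative Maslov gradings.

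\subsection{Deformation and composition}
\begin{lem}\label{deform}
The class of $C(G)$ under $\simeq$ is constant along any path of complex data and monotone forms. If the terminal vertices are balls, it depends only on $G$ and $\s$. The complex $C(G_f)$ computes $\QFH(Y,f,\s)$.
\end{lem}
\begin{proof}
Continuation maps give independence of the Hamiltonian and of the almost complex structure. For a path of data indexed by $\tau$, we use Fukaya's trick \cite{Fuk}. Choose a Hamiltonian and a regular $J$ at $\tau_0$. For $\tau$ near $\tau_0$, there is a diffeomorphism close to the identity which carries $\LL$, $\Delta$ and the divisors at $\tau$ to those at $\tau_0$. Indeed, this configuration is locally trivial in $\tau$: along $\LL$ by locality, along $\Delta$ by parallel transport, and at $\LL\cap\Delta$ by transversality. The pullback of $J$ is tame at $\tau$ and defines the same complex.

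Any two choices of complex data are joined by a path. The constructions of Section \ref{hilb} and Lemma \ref{monotone} work along it, with $r$ uniformly large and $\eps$ uniformly small. At its ends, we shrink $\eps$ and use the convexity of the set of forms. This proves the second assertion. The third follows by the same argument from Lemmas \ref{same} and \ref{monotone}(ii); in that case there are no divisors.
\end{proof}

Suppose that some edges from $v$ to $v'$, which we call \emph{inner}, have constant complex structure and a form pulled back from the fibre. Suppose that the composite of $L_v$ and $L_{v'}$ along them is \emph{embedded}: the fibre product is transverse, and projects injectively to the remaining factors. Contract the inner edges, and place the composite at the new vertex. It respects the divisors as $L_v$ and $L_{v'}$ do. So the new graph $G^\circ$ has a complex, formed using the preimage of $\PP_\s$, and the first assertion of Lemma \ref{deform} applies to it.

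\begin{lem}\label{compose}
$C(G)\simeq C(G^\circ)$.
\end{lem}
\begin{proof}
We use the following result of Wehrheim--Woodward \cite[Sections 2--3]{WW}. Let $L_0,L_{01},L_{12},L_2$ be compact Lagrangians forming a monotone sequence with even Maslov indices, and let $L_{01}\circ L_{12}$ be embedded. Choose regular compatible data for $(L_0,L_{01}\circ L_{12},L_2)$. When the middle strip is narrow, the quilted trajectories of index one are regular, and correspond bijectively to those of the composed sequence, to which they converge uniformly. Trajectories of lower index are constant.

Monotonicity enters their proof through the relation between energy and index for strips with given ends. The result therefore applies to a union of components of the path space. As they point out, their further assumption of minimal Maslov index $\geq3$ serves only to ensure that $\partial^2=0$.

Write $\MM=\MM_{\mathrm{in}}\times\MM^\circ$ and $\Delta=\Delta_{\mathrm{in}}\times\Delta^\circ$, and consider the sequence
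\[ \mathrm{pt}\xrightarrow{\ \LL\ }\MM\xrightarrow{\ \Delta_{\mathrm{in}}\times\id\ }\MM^\circ\xrightarrow{\ \Delta^\circ\ }\mathrm{pt}. \]
Both adjacent pairs have embedded composite. Narrowing the first strip gives $C(G^\circ)$, and narrowing the second gives $C(G)$. In each case the weights agree, by uniform convergence. Continuation maps which vary the widths give the equivalence.
\end{proof}

\section{Proof of the main theorems: geometric aspects}\label{geom}
\subsection{Interchanging critical points}
Let $\gamma,\gamma'$ be disjoint circles in a connected marked surface $F$. Below, each arrow is an elementary cobordism, extended by products on the other components.

\begin{lem}\label{moves}
Consider two decompositions which satisfy {\sc pos} and whose terminal vertices are balls. Suppose that they differ by one of the replacements
\begin{align*}
(F_{\gamma\gamma'}\to F_\gamma\to F)\quad&\longleftrightarrow\quad(F_{\gamma\gamma'}\to F_{\gamma'}\to F),\tag{I}\\
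(F_\gamma\to F\to F_{\gamma'})\quad&\longleftrightarrow\quad(F_\gamma\to F_{\gamma\gamma'}\to F_{\gamma'}),\tag{II}
\end{align*}
or by (I) with its arrows reversed. Then their complexes are equivalent.
\end{lem}
\begin{proof}
Take the four surfaces to be the levels of a plumbing with two nodes, with forms from Lemmas \ref{kahler} and \ref{standard}. The edges joining the two vertices within the displayed sequence are the inner edges, and we give them constant data.

For small $\eps$, the fibre products lie near the intersection of the two critical loci. There, by locality, $\HH$ is locally a product $H_j\times H_{j'}\times P$. The correspondences for $\gamma$ have the form $\wh V\times\id\times\id$, and those for $\gamma'$ have the form $\id\times\wh V'\times\id$. So in either order the composite is transverse and is $\wh V\times\wh V'\times\id$, with factors transposed as appropriate. The intermediate point lies in the same chart as the outer points, and is determined by them. Thus the composites are embedded.

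The two composites coincide except in one case. This is (II), when $\gamma$ and $\gamma'$ are non-separating but together separate $F$. The left-hand composite then has a component for each distribution of points between the two parts of $F_{\gamma\gamma'}$. The right-hand composite is one of these. The others give different values of $c_1$ on those parts, so they play no role for $\s$. The chains defining $\s$ and $h$ agree on the two sides, since the radial deformations at the two nodes commute.

It remains to make the forms monotone using flux on the other edges only. Take a loop which evaluates trivially on all those edges. We must show that $\df$ vanishes on it. At an elementary vertex, the class on the uncompressed surface determines the class on the compressed one. This deals with every sequence except the left side of (II). There, the class on $F$ lies in $\Z[\gamma]\cap\Z[\gamma']$, which is zero outside the exceptional case.

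In the exceptional case it suffices to find one such loop with class $[\gamma]$ on $F$ and $\df=0$. Start with a point of $\PP_\s$ on the right side. By path-lifting for $\rho$, we may take it to be constant on the inner edges. A fibre circle of $V_\gamma$, regarded as a loop in the composite, bounds a disc in $M(F_\gamma)\times M(F_{\gamma'})$, because $\gamma$ separates $F_{\gamma'}$. This disc defines a loop in the contracted path space. The loop lifts to both sides, with the same area and index. On the right it evaluates trivially on every edge, so $\df=0$. On the left its class on $F$ is $[\gamma]$.

Lemma \ref{compose} now applies to both sides. The two contracted graphs differ only in their flux. Linear interpolation and Lemma \ref{deform} finish the proof.
\end{proof}

\subsection{Heegaard diagrams}
\begin{lem}\label{tree}
Suppose that part of $G$ builds a handlebody from balls by index 1 vertices, with belt circles $\boldsymbol\alpha$. Then, for suitable monotone data, replacing that part by a terminal vertex carrying $\T_{\boldsymbol\alpha}$ gives an equivalent complex. The same holds with directions reversed.
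\end{lem}
\begin{proof}
Pinch all the circles $\boldsymbol\alpha$, and use the levels of the resulting plumbing, with constant data on the edges inside the handlebody. No flux is needed on those edges, as their surfaces are obtained from the boundary by compression.

The composite of a Lagrangian $K\subset N$ with $\wh V$ is always embedded, and equals $\rho^{-1}(K)$. So we may apply Lemma \ref{compose} repeatedly, starting from the balls. The composites lie near the subscheme consisting of one reduced point at each node. There $\HH$ is a product of copies of $\C^2$ with their flat data. The final composite is therefore the product of the circles $|\zeta|=|\zeta'|$, which is $\T_{\boldsymbol\alpha}$.
\end{proof}

Call an $m$-pointed Heegaard diagram \emph{simple} if it is obtained as follows from a diagram with one basepoint $z_1$. Place $z_2,\dots,z_m$ in a disc $B\ni z_1$ which misses the curves, and surround each of them by a small $\alpha$-circle and a small $\beta$-circle.

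\begin{lem}\label{heegaard}
Let $G$ have one edge and two terminal vertices, forming a simple diagram. For any monotone data, $\partial^2=0$ and $H(C(G)\otimes_RA)\cong\HF^-(Y,\s;A)$, each $U_i$ acting as $U$.
\end{lem}
\begin{proof}
A disc on $\T_{\boldsymbol\alpha}$ has index $2\sum n_i$. For $m>1$, each of the $m$ positive classes of index $2$ has an odd number of holomorphic representatives through a generic point \cite[Lemma 5.4, Theorem 5.5]{OS08}. For every $m$, the counts on the two tori agree, so $\partial^2=0$.

Locally monotone forms exist for every path of complex structures. At the $\alpha$-end, choose an area form giving each complementary region area $1$. The induced form on the symmetric product can be made smooth and K\"ahler by adding $dd^c$ of a function supported near the diagonal \cite[Section 7]{Slides}. Its class is $m\eta$, and a disc on $\T_{\boldsymbol\alpha}$ has area $\sum n_i$. Do the same at the $\beta$-end, interpolate, and apply Lemma \ref{standard}. This works in families. By convexity and Lemmas \ref{monotone}(ii) and \ref{deform}, the complex is independent of the data, and of isotopies of the curves avoiding the marked points.

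We now make a convenient choice. Give the singly pointed diagram total area $1$. A periodic domain $P$ is determined by the homology class of its $\beta$-boundary. So by moving the $\beta$-curves through a symplectic isotopy of suitable flux, supported off $B$, we can arrange that
\[ \area(P)=\tfrac12\langle c_1(\s),P\rangle\quad\text{for all }P. \]
This diagram is strongly admissible \cite[Lemma 4.12]{OS04}. Increase the area of $B$ by $m-1$, so that each small circle encloses area $1$ and meets its partner twice. Now every domain from a generator to itself has area equal to half its index.

Constant data are therefore monotone. With a nearly symmetric almost complex structure, $C(G)$ is the multi-pointed complex of Ozsv\'ath--Szab\'o. Each pair of small circles replaces that complex by the cone of $U_i-U_1$; see \cite[Proposition 6.5]{OS08} and \cite[Section 6]{Zem}. This comparison of moduli spaces respects domains, hence the weights $T^h$. The result follows.
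\end{proof}

\begin{proof}[Proof of Theorem \ref{acyclic}]
Order the vertices compatibly with the edges. Suppose that an index 2 vertex immediately precedes an index 1 vertex. If no edge joins them, exchange them in the ordering; the decomposition is unchanged. Otherwise, move the feet of the 1-handle off the compressed region, and apply (II) from right to left along all the edges joining them. The new edge satisfies {\sc pos}, as its weight is a sum of old ones.

Eventually the index 1 vertices all precede those of index 2, and we have a Heegaard splitting. By (I), the circles of either handlebody may be compressed in any order. If $\alpha_1$ is compressed first, a handleslide over $\alpha_1$ becomes an isotopy. So we are free to perform handleslides.

Sliding one boundary circle of a planar region over all the others turns it into a small circle about that region's marked point. Do this for $z_2,\dots,z_m$, working towards $z_1$ along a spanning tree of regions, in both handlebodies. Slides over the small circles then make the diagram simple. Apply Lemmas \ref{tree} and \ref{heegaard}.
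\end{proof}

\subsection{The zigzag}
Assume {\sc mon}, fix a regular fibre $\Sigma$ of genus $g$, and put $m=2c$. Let $G_S$ be a simple $m$-pointed Heegaard diagram for $S^3$, on a surface $H'$. Form a decomposition $G_\#$ of $Y\#S^3=Y$ by cutting the edges $\Sigma$ of $G_f$ and $H'$ of $G_S$, and inserting
\begin{equation}\label{insert}
 \Sigma\amalg H'\to\Sigma\#H'\to\Sigma\amalg H'.
\end{equation}

\begin{prop}\label{zigzag}
For a suitable $G_S$, the complex $C(G_\#)$ is equivalent to a complex computing $\HF^-(Y,\s)$.
\end{prop}
\begin{proof}
\emph{Step 1: removing the directed cycle.} Let $W=\Sigma\times[0,3]$ be a product region for $f$, entered at $\Sigma_1=\Sigma\times\{0\}$ and left at $\Sigma_2=\Sigma\times\{3\}$. We decompose $W$ afresh.
\begin{itemize}
\item Regard both boundary components of $\Sigma\times[2,3]$ as outgoing. Build it from a ball, $2g$ one-handles with belt circles $\alpha_1,\dots,\alpha_{2g}$, and a two-handle along a separating circle $\beta_0$.
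\item Regard $\Sigma\times[1,2]$ as an edge $\bar\Sigma$ directed from $2$ to $1$.
\item Regard both boundary components of $\Sigma\times[0,1]$ as incoming. Build it from a one-handle with belt circle $\alpha_0$, then $2g$ two-handles along $\beta_1,\dots,\beta_{2g}$, and a ball.
\end{itemize}
Run $m$ parallel arcs from the first ball to the second, through a small disc $B\subset\bar\Sigma$. Subdivide each of these two balls into $m$ balls, using small circles about $z_2,\dots,z_m$.

The edge $\bar\Sigma$ has weight $-c+m=c$. The other new edges inside $W$ are null-homologous and carry marked points. So {\sc pos} holds. There is no directed cycle, and Theorem \ref{acyclic} applies.

\emph{Step 2: a single surface.} Apply (II) along the edge $\bar\Sigma$ alone. It is replaced by
\[ H=\Sigma_1\,\#\,\bar\Sigma\,\#\,\Sigma_2, \]
whose necks are $\alpha_0$ and $\beta_0$. We may take the curves in $H$ to be as follows. Choose a cell decomposition of $\bar\Sigma$ with one vertex, at the neck $\beta_0$, and one face, centred at the neck $\alpha_0$. For $i\geq1$, the circle $\alpha_i$ is the double of its $i$th edge across $\beta_0$. The circle $\beta_i$ is the double of the dual edge across $\alpha_0$. Hence
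\begin{equation}\label{dual}
 \#(\alpha_i\cap\beta_j)=\delta_{ij}\qquad(1\leq i,j\leq2g).
\end{equation}
We choose $B$ to miss all these curves.

By (I), we may compress $\alpha_1,\dots,\alpha_{2g}$ in $H$ first, giving a surface $H_\alpha$, and only then $\alpha_0$. In $H_\alpha$, the circle $\alpha_0$ bounds a disc containing $B$. The same goes for $\beta_0$ in the corresponding surface $H_\beta$.

\emph{Step 3: a common neck.} By (\ref{dual}), the sets $\alpha_i\cup\beta_i$ are spines of disjoint one-holed tori. Join each of them to $B$ by an arc, the arcs being disjoint. A regular neighbourhood of the union has genus $2g$ and a single boundary circle $\delta$. This circle misses $\alpha_i$ and $\beta_i$ for all $i\geq1$.

In both $H_\alpha$ and $H_\beta$, the circle $\delta$ bounds a disc containing $B$. So it is isotopic to $\alpha_0$ in $H_\alpha\setminus B$, and to $\beta_0$ in $H_\beta\setminus B$. Replace both necks by $\delta$, and use (I) to compress $\delta$ first on each side.

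We now have the sequence (\ref{insert}), where $H'$ is the genus $2g$ side of $\delta$. By (\ref{dual}), the curves on $H'$ form a simple diagram for $S^3$. Thus $W$ is presented as the connected sum of a product with $S^3$. Any two product structures on $\Sigma\times[0,3]$ are isotopic (\cite[Lemma 3.5]{Wal}, or Cerf's theorem if $g=0$). So the other summand of the decomposition is $G_f$. Finally, apply Lemma \ref{tree} to the two handlebodies bounding $H'$.
\end{proof}

\section{Proof of the main theorems: algebraic aspects}\label{alg}
\subsection{The Gysin sequence}
Write $\rho\colon V\to N$ for the circle-bundle belonging to $\delta$. Thus $V$ lies in a symmetric product $M$ of $\Sigma\#H'$, and $N$ is the product of symmetric products of $\Sigma$ and $H'$. Up to sign, the Euler class is $\eta-\eta'$, where $\eta'$ is the class $\eta$ of the second factor.

In $G_\#$, we use the same plumbing at both vertices of (\ref{insert}) and constant data between them. No flux is needed there, since $\delta$ separates. Deleting (\ref{insert}) gives data for $G_0=G_f\amalg G_S$. These are monotone, because loops for $G_0$ lift through $\rho$ to loops for $G_\#$ with the same area and index. The $\mathrm{Spin}^c$-structures correspond, since the two descriptions of $Y$ differ only inside a ball.

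\begin{prop}\label{gysin}
Suppose that $c\geq2$. Let $\mathsf e\colon C(G_0)\to C(G_0)$ be quantum cap product by $\eta-\eta'$. For suitable perturbations, $C(G_\#)$ is isomorphic to $\cone(\mathsf e)$.
\end{prop}
\begin{proof}
\emph{Step 1: the chain map.} We use the quilt of \cite[Section 4]{Gysin}. Start with the domain of the Floer equation for $G_0$. Near their centre lines, regard the strips of $\Sigma$ and $H'$ as a single strip mapping to $N$. Inside it take a half-infinite strip with a rounded tip $p$, and let this map to $M$ instead, with seam condition $\wh V$. The incoming end belongs to $G_0$, and the outgoing end to $G_\#$. Collapsing the $S^3$ summand, we see that such a quilt sweeps out a 2-chain in $Y$, so it has a weight as before. Solutions of index $0$ define a chain map $\Phi_0\colon C(G_0)\to C(G_\#)$.

Choose a transverse section $\sigma$ of the line bundle $L\to N$ which is non-zero at the generators of $C(G_0)$. The closure of the image of $\sigma/|\sigma|$ is a hypersurface $Q\subset V$ with
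\[ \partial Q=\rho^{-1}\sigma^{-1}(0). \]
Let $\ell$ be the centre line from the incoming end to $p$. Define $\Phi_1$ by adding two counts of index $1$ solutions: those with a point of $\ell$ mapping to $\sigma^{-1}(0)$, and those with $p$ mapping to $Q$.

Consider the corresponding spaces of index $2$ solutions. The ends where the point of $\ell$ reaches $p$ cancel those where $p$ maps to $\partial Q$. The ends where it escapes to infinity give $\Phi_0\mathsf e$.

There are no bubbles. The Euler class takes the value $\pm1$ on a sphere in $N$, so $\pi_1V=\pi_1N$ and every disc class on $\wh V$ is spherical. The weights of the three surfaces are $c$, $2c$ and $3c$, so its Maslov index is divisible by $2c\geq4$. A bubble on any other Lagrangian would leave an index $0$ solution satisfying a constraint of codimension one. Hence
\begin{equation}\label{homotopy}
 \partial\Phi_1+\Phi_1\partial=\Phi_0\,\mathsf e,
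\end{equation}
and $\Phi=(\Phi_1,\Phi_0)\colon\cone(\mathsf e)\to C(G_\#)$ is a chain map.

\emph{Step 2: low energy.} Before perturbation, the intersection for $G_\#$ is clean. It consists of one fibre of $\rho$ for each generator $x$ of $C(G_0)$. Perturb by a small Hamiltonian on $M$ with two non-degenerate critical points on each such circle. Then there are two generators over each $x$.

Let $o(1)$ denote quantities which tend to zero with the perturbations. By Gromov compactness, a solution of energy $o(1)$ stays close to a single $x$ and its circle. Call such solutions \emph{nearly constant}. Their index is determined by their ends, and their weight is $1$ for compatible reference paths. Let $\phi_i$ be their contribution to $\Phi_i$. By the choice of $\sigma$, only the constraint $Q$ contributes to $\phi_1$. Define $\psi_0$ and $\psi_1$ in the same way from the reflected quilt.

By gluing, each of $\psi_1\phi_0(x)$ and $\psi_0\phi_1(x)$ counts nearly constant solutions on a domain whose $M$-patch is a disc, with one point of the seam mapping to $Q$. Both ends of this domain belong to $G_0$, so we can turn off the perturbations. There is too little energy for breaking or bubbling.

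The solutions then have zero energy, so they are the constants, parametrised by the circle over $x$. They are regular. Indeed, $TM$ splits as $TN\oplus\C$, and $T\wh V$ as the diagonal plus $\R$. So the linear problem deforms to the sum of the invertible one at $x$ and the disc problem for $(\C,\R)$, and has index $1$. By the energy identity, its kernel consists of constants, and has dimension $1$. Exactly one point of the circle lies in $Q$. Therefore
\[ \psi_1\phi_0(x)=\psi_0\phi_1(x)=x. \]
Thus $\phi_0(x)$ and $\phi_1(x)$ are non-zero. As their indices differ, they are the two generators over $x$. Call them $x_0$ and $x_1$.

\emph{Step 3: triangularity.} By monotonicity, there are real numbers $b(x)$ such that $\df=b(x)-b(y)$ on any strip from $x$ to $y$ for $G_0$. Two of our quilts with the same ends differ by a loop for $G_0$ and a disc on $\wh V$, since $\pi_1M=\pi_1N$. So they have the same value of $\df$. Put $b(x,i)=b(x)+i/2$. It follows that a quilt of index $i$ from $x$ to $y_j$ has area
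\[ b(x,i)-b(y,j)+o(1). \]
If $b(x,i)<b(y,j)$, there are no solutions. If equality holds, all solutions are nearly constant, and $(x,i)=(y,j)$. When the generators are ordered by $b$, the matrix of $\Phi$ is therefore triangular with ones on the diagonal. It is invertible over $R[U_1,\dots,U_m]$.
\end{proof}

\subsection{Completing the proof}
\begin{lem}\label{U}
On $C(G_S)$, quantum cap product by $\eta'$ is homotopic to $U_1$.
\end{lem}
\begin{proof}
Represent $\eta'$ by the divisor of $z_1$, and move the marked point from the middle of the strip to its $\T_{\boldsymbol\alpha}$ boundary. Strips of index $1$ define the homotopy. The divisor misses $\T_{\boldsymbol\alpha}$, so in index $2$ the marked point can reach the boundary only on a disc bubble. This bubble has index $2$, meets the divisor once, and is attached to a constant strip. By the gluing theorem for discs \cite[Section 4]{BC}, each such configuration is one end of the moduli space. Their number is odd by \cite[Theorem 5.5]{OS08}, and each has weight $U_1$.
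\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $c\geq2$]
The correspondences in $G_f$ have Maslov indices divisible by $2c\geq4$, so $\partial^2=0$ on $C(G_f)$. Put $C=C(G_f)\otimes_RA$. With split data, $C(G_0)\otimes_RA=C\otimes_\F C(G_S)$. Propositions \ref{zigzag} and \ref{gysin} and Lemma \ref{U} give
\[ \HF^-(Y,\s;A)\cong H\cone\big(\eta\otimes1+1\otimes U_1\big), \]
where $U$ acts as $U_1$.

Over $\F[U_1]$, the complex $C(G_S)$ is free, graded and bounded above. By Lemma \ref{heegaard}, its homology is free of rank one. It is therefore homotopy equivalent to $\F[U_1]$, and the cone becomes that of
\[ \eta+U_1\colon C[U_1]\to C[U_1]. \]
This map is injective. Its cokernel is $C$, on which $U_1$ acts as $\eta$. By Lemma \ref{deform}, $H(C)=\QFH(Y,f,\s;A)$.
\end{proof}

\section{Refinements}\label{refine}
\subsection{The borderline case}
When $c=1$, discs of index $2$ appear, as in the borderline case of \cite[Section 6]{Gysin}. Sections \ref{hilb}--\ref{geom} and Lemma \ref{U} apply as they stand.

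\begin{proof}[Proof of Theorem \ref{main} for $c=1$]
We still have $\partial^2=0$ on $C(G_f)$. Every index $2$ disc at a vertex has weight $T^{[\Sigma]}$, and by deformation invariance their number depends only on the genus of the uncompressed surface. Each genus occurs equally often at vertices of index 1 and of index 2, so the counts cancel. Spheres of Chern number $1$ sweep out a set of codimension two, and generically do not affect the incidence conditions.

In the derivation of (\ref{homotopy}) there is one new kind of end. An index $2$ disc $w=(w_M,w_N)$ on $\wh V$ may bubble off at $p$ from an index $0$ quilt, carrying the constraint with it. Gluing gives
\[ \#w_N^{-1}\big(\sigma^{-1}(0)\big)+\#(\partial w_M)^{-1}(Q) \]
ends for each such disc. Modulo $2$, this depends only on the class of $w$, because $\partial Q=\rho^{-1}\sigma^{-1}(0)$. The parity of the number of discs in a given class through a generic point of $\wh V$ is independent of the point and of the almost complex structure. So (\ref{homotopy}) holds with $\mathsf e+\nu$ in place of $\mathsf e$, for some scalar $\nu$.

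To identify $\nu$, include an auxiliary marked point of $\Sigma$ in the plumbing at $\delta$. Let $d$ be the intersection number of $w$ with its divisors, and $d'=n_1(w)=n_2(w)$. Disc classes are still spherical. Checking on spheres in the three factors shows that
\[ \mu(w)=2d+4d', \]
and that the weight of $w$ is $T^{d[\Sigma]}(U_1U_2)^{d'}$. Count discs through a point off the divisors, using a generic structure which preserves all of them. Discs of minimal index are somewhere injective, so their boundaries generically miss the divisors, and $d,d'\geq0$. Hence $(d,d')=(1,0)$, and $\nu$ is $0$ or $T^{[\Sigma]}$.

The rest of Section \ref{alg} is unchanged, with $\eta+\nu$ in place of $\eta$.
\end{proof}

\subsection{Novikov coefficients}
In \cite{Gysin}, the flux is arbitrary and trajectories are weighted by $q^{\area}$ in the universal Novikov field $\Lambda$ over $\F$. For a loop which sweeps out $h\in H_2(Y)$, the class $\mathrm{ev}_e$ is $h\cap\Sigma_e$. So, by the proof of Lemma \ref{monotone}, we may regard $\df$ as a homomorphism $H_2(Y)\to\R$. Let $\Lambda_\df$ be the $R$-module $\Lambda$ on which $T^h$ acts as $q^{\df(h)}$.

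\begin{prop}\label{novikov}
Under {\sc mon}, for any choice of flux, quilted Floer homology over $\Lambda$ is isomorphic as a vector space to $\HF^-(Y,\s;\Lambda_\df)$.
\end{prop}
\begin{proof}
The argument is of the kind introduced by L\^e--Ono \cite{LO}. Vary the flux linearly so that the form at time $\tau\in[0,1]$ has defect $\tau\df$. After rescaling generators and the differential, the weights are $q^{\tau\df(h)}$. As in Lemma \ref{deform}, for $\tau$ near $\tau_0$ we may use the same moduli spaces as at $\tau_0$.

If $\tau_0>0$, the two complexes differ by the automorphism $q\mapsto q^{\tau/\tau_0}$ of $\Lambda$. So the dimension of the homology is constant on $(0,1]$. Taking $\tau_0=0$ shows that for small $\tau>0$ the complex is $C(G_f)\otimes_R\Lambda_{\tau\df}$. One more rescaling of $q$, together with Theorem \ref{main}, gives the result.
\end{proof}

\end{document}
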